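\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}\newcommand{\cX}{\mathcal X}

\title{\bfseries Higher stabilities of the Kleitman diameter theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

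\begin{abstract}
Kleitman proved that a largest family of subsets of $[n]$ with diameter at most $s$ is given by a ball when $s=2d$ and by a double ball when $s=2d+1$. The overflow of a family is the least number of members that must be deleted to make it fit inside such an extremal family. Frankl bounded the size of families with overflow at least $1$, and the second stability theorem of Wu, Li, Feng, Liu and Yu bounds it for overflow at least $2$. For all $4\le s\le n-2$, we determine the maximum size of a family with overflow at least $r$, for every $r\le\binom{n-2}{d-1}$ in the even case and every $r\le\binom{n-3}{d-1}$ in the odd case. For $n\ge Cs$, where $C$ is an absolute constant, we solve the problem for all $r$. In particular, the largest possible overflow is then $\binom{n-2}{d-1}$ and $2\binom{n-3}{d-1}$, respectively. This extends the overflow theorems of Frankl and Wang from restricted unions to restricted diameter.
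\end{abstract}

{\bf AMS Classification}: 05C65; 05D05

{\bf Key words}: Extremal set theory; Kleitman diameter theorem; Stability; Overflow

\section{Introduction}

Once an extremal problem for set families is solved, one may ask how much size is lost by moving a given distance away from the optimal families. We study this question for families of bounded diameter.

We write $[n]=\{1,\dots,n\}$, and $2^{[n]}$ and $\binom{[n]}{\ell}$ for the families of all subsets and of all $\ell$-subsets of $[n]$. For $\cF\subseteq2^{[n]}$, put $\cF_\ell=\cF\cap\binom{[n]}{\ell}$. A family is \textit{$t$-intersecting} if any two members share at least $t$ elements, and \textit{intersecting} if this holds for $t=1$. A binomial coefficient with negative lower entry is zero.

\subsection{Restricted intersection: diversity}

By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, an intersecting family $\cG\subseteq\binom{[n]}{\ell}$ with $n\ge2\ell$ has at most $\binom{n-1}{\ell-1}$ members. Its distance from a star is measured by the \textit{diversity} $\gamma(\cG)=\min_i|\{G\in\cG:i\notin G\}|$. The theorems of Hilton and Milner \cite{HM} and of Han and Kohayakawa \cite{HK} treat diversity at least $1$ and at least $2$. Kupavskii and Zakharov, strengthening a theorem of Frankl \cite{F87}, covered a long range of diversities. We need the following case of their result.

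\begin{theorem}[Kupavskii and Zakharov \cite{KZ}]\label{KZ}
Let $\ell\ge3$ and $n>2\ell$. If $\cG\subseteq\binom{[n]}{\ell}$ is intersecting and $\gamma(\cG)\ge\binom{n-4}{\ell-3}$, then
$|\cG|\le\binom{n-1}{\ell-1}-\binom{n-4}{\ell-1}+\binom{n-4}{\ell-3}$.
\end{theorem}

The largest possible diversity is also known. Kupavskii \cite{Kup} proved the next bound with an unspecified constant in place of $36$, and Zhang \cite{Zhang} recently proved it for $n\ge\max\{4\ell,6000\}$.

\begin{theorem}[Frankl and Wang \cite{FWdiv}]\label{FW}
Let $\ell\ge2$ and $n>36\ell$. Every intersecting family $\cG\subseteq\binom{[n]}{\ell}$ satisfies $\gamma(\cG)\le\binom{n-3}{\ell-2}$.
\end{theorem}

\subsection{Restricted union: Katona's theorem and overflow}

A family is \textit{$s$-union} if the union of any two members has at most $s$ elements. Katona \cite{K64} showed that for $s<n$ no $s$-union family is larger than
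\[
\cK(n,2d)=\{F\subseteq[n]:|F|\le d\},\qquad
\cK(n,2d+1)=\{F\subseteq[n]:|F\setminus\{1\}|\le d\},
\]
according to the parity of $s$. The first and second stability results are due to Frankl \cite{F171} and to Li and Wu \cite{LW}. Wu, Feng and Li \cite{WFL} obtained versions of order up to $d-1$. For $2d$-union families of size sufficiently close to the maximum, Keevash and Long \cite{KL} bounded the size in terms of the number of members outside $\cK(n,2d)$.

Frankl and Wang \cite{FWover} called the number of members outside the nearest Katona family the overflow. When $n$ exceeds a constant multiple of $d$, they proved that it is at most $\binom{n-2}{d-1}$ for $2d$-union families and at most $2\binom{n-3}{d-1}$ for $(2d+1)$-union families.

\subsection{Restricted diameter: Kleitman's theorem}

Let $A+B$ denote the symmetric difference of $A$ and $B$, and call $|A+B|$ their distance. The \textit{diameter} $\Delta(\cF)$ is the largest distance between two members of $\cF$. Translations $F\mapsto F+c$ and permutations of $[n]$ preserve distances, and we call the image of a family under these maps a \textit{copy} of it. For $c\subseteq[n]$, the \textit{ball} of radius $\rho$ centered at $c$ is $\cB(c,\rho)=\{F:|F+c|\le\rho\}$. A \textit{double ball} is a union $\cB(c,\rho)\cup\cB(c',\rho)$ with $|c+c'|=1$. Throughout the paper,
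\[
d=\lfloor s/2\rfloor,\qquad
k=\begin{cases}n-d-1&\text{if }s=2d,\\ n-d-2&\text{if }s=2d+1.\end{cases}
\]
Thus $s\le n-2$ is equivalent to $k>d$. The copies of $\cK(n,s)$ are the balls of radius $d$ for even $s$, and the double balls of radius $d$ for odd $s$.

\begin{theorem}[Kleitman \cite{K66}; Frankl \cite{F172}]\label{Kle}
Let $2\le s\le n-2$ and let $\cF\subseteq2^{[n]}$ satisfy $\Delta(\cF)\le s$. Then $|\cF|\le|\cK(n,s)|$. If $\cF$ lies in no copy of $\cK(n,s)$, then
$|\cF|\le|\cK(n,s)|-\binom kd+1$.
\end{theorem}

The first assertion is Kleitman's and the second is Frankl's. For $D\notin\cK(n,s)$, consider the family
\[
\{D\}\cup\{F\in\cK(n,s):|F+D|\le s\}.
\]
It is denoted by $\cH(n,s)$ if $|D|=d+1$, and by $\cR(n,2d)$ if $s=2d$ and $|D|=d+2$. Both attain Frankl's bound. Answering a question of Li and Wu \cite{LW}, Wu, Li, Feng, Liu and Yu proved a second stability theorem. For $s\ge6$ it reads as follows.

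\begin{theorem}[Wu, Li, Feng, Liu and Yu \cite{WLFLY}]\label{second}
Let $6\le s\le n-2$ and $\Delta(\cF)\le s$. Suppose that $\cF$ lies in no copy of $\cK(n,s)$, of $\cH(n,s)$ or, for even $s$, of $\cR(n,s)$.
\begin{itemize}
\item[\rm(i)] If $s$ is even, then $|\cF|\le|\cK(n,s)|-\binom kd-\binom{k-1}{d-1}+2$.
\item[\rm(ii)] If $s$ is odd, then $|\cF|\le|\cK(n,s)|-\binom kd-\min\big\{\binom{k-1}{d-1}-2,\ \binom{k-1}{d}-1\big\}$.
\end{itemize}
\end{theorem}

To go further without listing more and more exceptional families, we use the \textit{(diametral) overflow}, introduced at the end of \cite{FWover}:
\[
\kappa_s(\cF)=\min\{|\cF\setminus\cK|:\cK\text{ is a copy of }\cK(n,s)\}.
\]
We omit the subscript when $s$ is clear. The stability problem of order $r$ asks for the maximum of $|\cF|$ subject to $\Delta(\cF)\le s$ and $\kappa(\cF)\ge r$.

\subsection{Main results}

For $p\ge\ell\ge0$, let $\partial_{p,\ell}(m)$ be the least possible number of $\ell$-sets contained in the members of a family of $m$ sets of size $p$. The Kruskal--Katona theorem gives this number explicitly. Define
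\[
M=\binom{k+d-1}{d-1},\qquad f(m)=\partial_{k,d}(m)-m,\qquad g(r)=\min_{r\le m\le M}f(m).
\]
So $M=\binom{n-2}{d-1}$ for even $s$ and $M=\binom{n-3}{d-1}$ for odd $s$.

\begin{theorem}[Main result]\label{main}
Let $4\le s\le n-2$ and $1\le r\le M$. If $\cF\subseteq2^{[n]}$ satisfies $\Delta(\cF)\le s$ and $\kappa(\cF)\ge r$, then
\[
|\cF|\le|\cK(n,s)|-g(r).
\]
This bound is attained for all such $n$, $s$ and $r$.
\end{theorem}

The function $f$ is not monotone, so the minimum in the definition of $g$ is needed. It has a closed form in the following cases.

\begin{cor}\label{explicit}
Let $4\le s\le n-2$. The maximum size of a family with $\Delta(\cF)\le s$ and $\kappa(\cF)\ge r$ is
\begin{itemize}
\item[\rm(i)] $|\cK(n,s)|-\sum_{i=0}^{r-1}\binom{k-i}{d-i}+r$, if $1\le r\le d-1$;
\item[\rm(ii)] $|\cK(n,s)|-\binom xd+\binom xk$, if $r=\binom xk$ for an integer $x$ with $k\le x\le k+d-1$.
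\end{itemize}
\end{cor}

The case $r=1$ is Frankl's bound, and the case $r=2$ yields Theorem \ref{second} (see Remark \ref{recover}). For odd diameter there is a second range of values of $r$.

\begin{theorem}\label{oddrange}
Let $s=2d+1\ge5$, $n>36(d+1)$ and $M<r\le2M$. If $\Delta(\cF)\le s$ and $\kappa(\cF)\ge r$, then
\[
|\cF|\le|\cK(n,s)|-g(M)-g(r-M),
\]
and this bound is attained.
\end{theorem}

The hypothesis on $n$ enters only through Theorem \ref{FW}, so by \cite{Zhang} it may be replaced by $n\ge\max\{4(d+1),6000\}$. The next theorem shows that for $n\ge Cs$ no other values of $r$ occur.

\begin{theorem}\label{overflow}
There is an absolute constant $C$ such that if $s\ge4$, $n\ge Cs$ and $\Delta(\cF)\le s$, then
\[
\kappa(\cF)\le\binom{n-2}{d-1}\ \text{ for } s=2d,\qquad
\kappa(\cF)\le2\binom{n-3}{d-1}\ \text{ for } s=2d+1.
\]
Both bounds are attained.
\end{theorem}

\begin{table}[htbp]
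\centering
\caption{The largest families with diameter at most $s$ and overflow at least $r$.}
\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Parity of $s$}&\textbf{Range of $r$}&\textbf{Range of $n$}&\textbf{Maximum size}\\ \hline
either&$1\le r\le M$&$n\ge s+2$&$|\cK(n,s)|-g(r)$\\ \hline
odd&$M<r\le2M$&$n>36(d+1)$&$|\cK(n,s)|-g(M)-g(r-M)$\\ \hline
even&$r>M$&$n\ge Cs$&no such family\\ \hline
odd&$r>2M$&$n\ge Cs$&no such family\\ \hline
\end{tabular}
\end{table}

Theorem \ref{overflow} rests on a structure theorem, which is a diameter analogue of the junta theorem of Dinur and Friedgut \cite{DF} for intersecting families.

\begin{theorem}\label{structure}
For every integer $h\ge1$ there is a constant $C_h\ge1$ with the following property. Let $d\ge h$, $n\ge C_hs$ and $\Delta(\cF)\le s$. Then all but at most $C_h\binom n{d-h}$ members of $\cF$ are covered by at most $C_h$ balls $\cB(x_i,\rho_i)$, where $d-h<\rho_i\le d$ and $|x_i+x_j|+\rho_i+\rho_j\le s$ for all $i,j$.
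\end{theorem}

We note what these results leave open. We do not determine the best constant $C$, nor the maximum size in the ranges missing from the table, and we do not classify the cases of equality. Some lower bound on $n/s$ is necessary in Theorem \ref{overflow}: by a computation in \cite{FWover} and Lemma \ref{complex} below, the family $\{F:|F\setminus[4]|\le d-2\}$ has $\kappa_{2d}>M$ when $2d+2\le n\le4d-2$. Finally, the results of \cite{WLFLY} for $s\le5$ are not contained in ours. For $s=4,5$ they also exclude certain families of overflow $M$.

\section{Preliminaries}

\subsection{Shadows}

The Kruskal--Katona theorem \cite{Kru,K68} states that $\partial_{p,\ell}(m)$ is attained by the first $m$ sets of size $p$ in the colex order. Up to reversing the ground set, these are the complements of the first $m$ sets of size $n-p$ in the lexicographic order, provided $m\le\binom np$. For integers $x\ge p$ it follows that
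\begin{align}
&\partial_{p,\ell}\big(\tbinom xp\big)=\tbinom x\ell,\qquad
\partial_{p,\ell}(m)\ge m\tbinom x\ell\big/\tbinom xp
&&\text{for }0\le m\le\tbinom xp,\label{lym}\\
&\partial_{p,\ell}\big(\tbinom xp+m\big)=\tbinom x\ell+\partial_{p-1,\ell-1}(m)
&&\text{for }0\le m\le\tbinom x{p-1},\ \ell\ge1.\label{cascade}
\end{align}
The inequality in \eqref{lym} is double counting inside $[x]$. Moreover, $\partial_{p,\ell}$ is nondecreasing, and placing two families on disjoint ground sets shows that it is subadditive. Hence $f$ is subadditive.

\begin{lemma}[Katona \cite{K64}]\label{katona}
Let $\cA$ be a $t$-intersecting family of $p$-sets, where $1\le t\le p$, and let $p-t\le\ell\le p$. Then at least $|\cA|\binom{2p-t}{\ell}/\binom{2p-t}{p}$ sets of size $\ell$ are contained in members of $\cA$.
\end{lemma}

For $k>d\ge2$, put
\[
M_0=\binom{k+d-2}{k},\qquad \delta=f(M)=\binom{k+d-1}{d}-M=\frac{k-d}{d}\,M.
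\]
Since $M=\binom{k+d-1}{k}$, we have $M/M_0=(k+d-1)/(d-1)>2$. Also $g(M)=\delta$, and $0\le g(r)\le\delta$ for $0\le r\le M$ by \eqref{lym}.

\begin{lemma}\label{window}
Let $k>d\ge2$.
\begin{itemize}
\item[\rm(i)] If $k\le x\le k+d-1$ and $\binom xk\le m\le M$, then $f(m)\ge f\big(\binom xk\big)=\binom xd-\binom xk$.
\item[\rm(ii)] We have $f(M_0)=\delta$, and $f(m)\ge\delta$ for all $M_0\le m\le2M-M_0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k\le x\le k+d-2$ we have $\binom x{d-1}\ge\binom x{k-1}$. So for $0\le m\le\binom x{k-1}$, \eqref{cascade} and \eqref{lym} give
\[
f\big(\tbinom xk+m\big)-f\big(\tbinom xk\big)=\partial_{k-1,d-1}(m)-m\ge0.
\]
Applying this for consecutive values of $x$ proves (i). Equality holds when $x=k+d-2$ and $m=\binom x{k-1}$, so $f(M_0)=f(M)$. Finally, let $0\le m\le M-M_0=\binom{k+d-2}{k-1}$. Then $f(M+m)-f(M)=\partial_{k-1,d-1}(m)-m$ by \eqref{cascade}, and this is nonnegative by \eqref{lym} with $x=k+d-2$.
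\end{proof}

\subsection{A consequence of Harper's theorem}

The simplicial order lists sets by size and breaks ties lexicographically. Harper's theorem \cite{Har} (see also \cite{Bol}) states that, for every $\rho$, an initial segment of this order has the fewest sets within distance $\rho$ among all families of its size.

\begin{lemma}\label{local}
Let $a,b\ge0$ and $a+b<n$. Suppose that $\cA,\cA'\subseteq2^{[n]}$ satisfy $|A+A'|\le a+b$ for all $A\in\cA$ and $A'\in\cA'$. If $m\le|\cA'\setminus\cB(c,b)|$ and $m\le\binom n{b+1}$, then
\[
|\cB(c,a)\setminus\cA|\ge\partial_{n-b-1,a}(m).
\]
\end{lemma}

\begin{proof}
We may take $c=\emptyset$. Let $\cX$ consist of $\cB(\emptyset,b)$ and $m$ further members of $\cA'$. Each $A\in\cA\cap\cB(\emptyset,a)$ is within distance $a+b$ of every member of $\cX$. Hence $[n]\setminus A$ is at distance more than $\rho=n-a-b-1$ from $\cX$.

The initial segment of size $|\cX|$ consists of $\cB(\emptyset,b)$ and the first $m$ sets of size $b+1$. The sets within distance $\rho$ of it are those of size less than $n-a$, together with the $(n-a)$-sets containing one of these $m$ sets. By complementation there are $\partial_{n-b-1,a}(m)$ sets of the latter kind. Harper's theorem therefore gives $|\cA\cap\cB(\emptyset,a)|\le|\cB(\emptyset,a)|-\partial_{n-b-1,a}(m)$.
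\end{proof}

\subsection{Down-shifts and parity}

The \textit{down-shift} $S_i(\cF)$ is obtained by replacing $F\in\cF$ with $F\setminus\{i\}$ whenever the latter is not in $\cF$. A \textit{complex} is a family closed under taking subsets.

\begin{lemma}[Kleitman \cite{K66}]\label{shift}
A down-shift preserves the size of a family and does not increase its diameter. Finitely many down-shifts turn any family into a complex, and a complex of diameter at most $s$ is $s$-union.
\end{lemma}

\begin{lemma}\label{complex}
If $\cC$ is a complex and $c'\subseteq c$, then $|\cC\cap\cB(c,\rho)|\le|\cC\cap\cB(c',\rho)|$. In particular, $\kappa_{2d}(\cC)$ is the number of members of size greater than $d$.
\end{lemma}

\begin{proof}
It suffices to treat $c'=c\setminus\{i\}$. A member of $\cC$ in $\cB(c,\rho)\setminus\cB(c',\rho)$ contains $i$. Deleting $i$ gives a member of $\cC$ in $\cB(c',\rho)\setminus\cB(c,\rho)$, and this map is injective.
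\end{proof}

Write $\pi F=F\setminus\{n\}$, and let $\cF^0$ and $\cF^1$ be the \textit{parity classes} of $\cF$, consisting of the members of even and of odd size. The map $\pi$ is a bijection from each parity class of $2^{[n]}$ onto $2^{[n-1]}$. This projection was used in the present context by Frankl \cite{F172}. Since $\pi$ lowers distances by at most one,
\begin{equation}\label{parity}
\text{if }|F+c|\equiv\rho\pmod2,\text{ then }\quad |F+c|\le\rho\iff|\pi F+\pi c|\le\rho.
\end{equation}

\begin{lemma}\label{halves}
Every $\cF\subseteq2^{[n]}$ satisfies $\kappa_{2d+1}(\cF)\ge\kappa_{2d}(\pi\cF^0)+\kappa_{2d}(\pi\cF^1)$, where the right side is computed in $2^{[n-1]}$.
\end{lemma}

\begin{proof}
Fix a double ball of radius $d$ and a parity class. One of the two centers, say $c$, satisfies $|F+c|\equiv d\pmod 2$ for all $F$ in the class. Such an $F$ lies in the double ball if and only if $|F+c|\le d$. By \eqref{parity} this is equivalent to $\pi F\in\cB(\pi c,d)$.
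\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{oddrange}}

\subsection{Structure of the proof and new ingredients}

Part I gives the constructions. Part II treats even diameter by undoing the down-shifts one at a time. The method of reversing compressions, with a local stability estimate restoring control after each step, is due to Keevash and Long \cite{KL}. The new point is that it can be run here with no loss. Lemmas \ref{window} and \ref{local} forbid a large family from having its overflow in $[M_0,2M-M_0]$. Katona's shadow theorem places the final complex below this interval, and one down-shift changes the overflow too little to cross it. Part III deduces the odd case from the even case by splitting the family into its parity classes.

\subsection{Part I: The constructions}

First let $s=2d$ and $0\le m\le M$. Let $\cE_m$ consist of the first $m$ members of $\binom{[n]}{d+1}$ in the lexicographic order. All of them contain $\{1,2\}$. Put
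\[
\cL_m=\cE_m\cup\{F:|F|\le d-1\}\cup\Big\{F\in\tbinom{[n]}{d}:F\cap E\ne\emptyset\text{ for all }E\in\cE_m\Big\}.
\]
This is a $2d$-union complex of size $|\cK(n,2d)|-f(m)$, and its overflow is $m$ by Lemma \ref{complex}.

Now let $s=2d+1$ and $0\le m,m'\le M$. The pairs $(n,2d+1)$ and $(n-1,2d)$ have the same values of $k$, $M$ and $f$, and $|\cK(n,2d+1)|=2|\cK(n-1,2d)|$. Let $\cL_{m,m'}\subseteq2^{[n]}$ be the family whose two parity classes project onto $\cL_m$ and $\cL_{m'}$, formed on $[n-1]$. Its size is $|\cK(n,s)|-f(m)-f(m')$, and its overflow is at least $m+m'$ by Lemma \ref{halves}.

Two members of the same class are at distance at most $2d+1$. Two members of different classes have projections at distance at most $2d+1$, because the members of $\cL_m\cup\cL_{m'}$ have size at most $d+1$ and those of size $d+1$ intersect. Their own distance is odd, so it is also at most $2d+1$. Thus $\Delta(\cL_{m,m'})\le s$.

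Choose $m\in[r,M]$ with $f(m)=g(r)$. Then $\cL_m$ and $\cL_{m,0}$ attain the bound of Theorem \ref{main}. Similarly, $\cL_{M,m}$ with $m\ge r-M$ and $f(m)=g(r-M)$ attains the bound of Theorem \ref{oddrange}. The families $\cL_M$ and $\cL_{M,M}$ show that Theorem \ref{overflow} is sharp.

\subsection{Part II: Even diameter}

Here $s=2d\ge4$ and $k=n-d-1>d$. Let $\Delta(\cG)\le2d$, and apply Lemma \ref{local} with $\cA=\cA'=\cG$, $a=b=d$ and an optimal center. Since $2M<\binom{k+d}{k}\le\binom n{d+1}$, we obtain
\begin{equation}\label{evenlocal}
|\cG|\le|\cK(n,2d)|-f(\kappa(\cG))\qquad\text{whenever }\kappa(\cG)\le2M.
\end{equation}

The next estimate is Katona's original argument. In this form it appears in \cite[Lemma 3.1]{CFW}.

\begin{lemma}\label{start}
If $\cC$ is a complex with $\Delta(\cC)\le2d$, then $|\cC|\le|\cK(n,2d)|-\frac{k-d}{d}\,\kappa(\cC)$.
\end{lemma}

\begin{proof}
All members have size at most $2d$. For $1\le i\le d$, the complements of the members of $\cC_{d+i}$ form an $(n-2d)$-intersecting family of $(n-d-i)$-sets. By Lemma \ref{katona}, they contain at least
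\[
\frac{n-d-i}{d-i+1}\,|\cC_{d+i}|\ge\frac kd\,|\cC_{d+i}|
\]
sets of size $d-i+1$. None of these lies in $\cC$, since $\cC$ is $2d$-union. Summing over $i$ shows that at least $\frac kd\kappa(\cC)$ members of $\cK(n,2d)$ are missing from $\cC$.
\end{proof}

\begin{lemma}\label{jump}
If $\Delta(\cG)\le2d$ and $i\in[n]$, then $\kappa(\cG)\le\kappa(S_i(\cG))+M$.
\end{lemma}

\begin{proof}
Let $\cB(c,d)$ be an optimal ball for $S_i(\cG)$, and put $c'=c+\{i\}$ and $\cU=\cB(c,d)\cup\cB(c',d)$. As $\cU$ is invariant under translation by $\{i\}$,
\[
|\cG\setminus\cU|=|S_i(\cG)\setminus\cU|\le\kappa(S_i(\cG)).
\]
The members of $\cG$ that lie in exactly one of the two balls have the form $c+A$ with $A\in\cA$, or $c'+A'$ with $A'\in\cA'$, where $\cA,\cA'\subseteq\binom{[n]\setminus\{i\}}{d}$. Every $A$ meets every $A'$, since otherwise the two members would be at distance $2d+1$.

Suppose that $|\cA|\ge M=\binom{n-2}{k}$. The complements of its members in $[n]\setminus\{i\}$ are $k$-sets. By \eqref{lym} they contain at least $\binom{n-2}{d}$ sets of size $d$, none of which is in $\cA'$. Hence $|\cA'|\le\binom{n-1}{d}-\binom{n-2}{d}=M$. So in all cases $\min\{|\cA|,|\cA'|\}\le M$, and one of the two balls misses at most $|\cG\setminus\cU|+M$ members of $\cG$.
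\end{proof}

\begin{prop}\label{key}
If $\Delta(\cF)\le2d$ and $|\cF|>|\cK(n,2d)|-\delta$, then $\kappa(\cF)<M_0$.
\end{prop}

\begin{proof}
Take a sequence of down-shifts leading from $\cF$ to a complex $\cC$. Every family in the sequence has size $|\cF|$ and diameter at most $2d$. By \eqref{evenlocal} and Lemma \ref{window}(ii), none of them has overflow in $[M_0,2M-M_0]$.

Since $\delta=\frac{k-d}{d}M$, Lemma \ref{start} gives $\kappa(\cC)<M$, and hence $\kappa(\cC)<M_0$. Now let $\cG$ and $S_i(\cG)$ be consecutive families with $\kappa(S_i(\cG))<M_0$. Lemma \ref{jump} gives $\kappa(\cG)<M_0+M\le2M-M_0$, and hence $\kappa(\cG)<M_0$. The result follows by backward induction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} for even $s$]
If $|\cF|\le|\cK(n,s)|-\delta$, we are done because $g(r)\le\delta$. Otherwise $r\le\kappa(\cF)<M$ by Proposition \ref{key}, and \eqref{evenlocal} gives the bound.
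\end{proof}

\subsection{Part III: Odd diameter}

Here $s=2d+1\ge5$ and $k=n-d-2>d$. By Lemma \ref{window},
\begin{equation}\label{sum}
M_0+\delta=\binom{k+d-2}{d}=\binom{n-4}{d}.
\end{equation}

\begin{prop}\label{center}
Let $\Delta(\cF)\le2d+1$ and $|\cF|>|\cK(n,2d+1)|-2\delta$. Then, after a translation, fewer than $M$ members of $\cF$ have size at least $d+2$.
\end{prop}

\begin{proof}
Let $\cP$ be the larger parity class of $\cF$ and $\cP'$ the other one. Then $\Delta(\pi\cP)\le2d$ and $|\pi\cP|>|\cK(n-1,2d)|-\delta$. By Proposition \ref{key}, some ball of radius $d$ in $2^{[n-1]}$ misses fewer than $M_0$ members of $\pi\cP$. Lift its center to a set $c\subseteq[n]$ such that $|F+c|\equiv d\pmod2$ for $F\in\cP$, and translate so that $c=\emptyset$.

By \eqref{parity}, fewer than $M_0$ members of $\cP$ have size at least $d+2$. By \eqref{sum}, fewer than $\binom{k+d-2}{d}$ members of the ball are missing from $\pi\cP$.

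Again by \eqref{parity}, the members of $\cP'$ of size at least $d+2$ correspond to the members of $\pi\cP'$ outside $\cB(\emptyset,d+1)$. Suppose that there are at least $\binom{k+d-2}{k-1}$ of them. Apply Lemma \ref{local} in $2^{[n-1]}$ to $\pi\cP$ and $\pi\cP'$ with $a=d$ and $b=d+1$. It shows that at least
\[
\partial_{k-1,d}\big(\tbinom{k+d-2}{k-1}\big)=\tbinom{k+d-2}{d}
\]
members of the ball are missing from $\pi\cP$, a contradiction. So the total is less than $M_0+\binom{k+d-2}{k-1}=M$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} for odd $s$ and of Theorem \ref{oddrange}]
Put $\theta=|\cK(n,s)|-|\cF|$. Both results are clear if $\theta\ge2\delta$. So by Proposition \ref{center} we may assume that the number $e$ of members of size at least $d+2$ is less than $M$.

The family $\cG=\cF_{d+1}$ is intersecting. Let $\gamma=\gamma(\cG)$, and let $i$ be an element avoided by exactly $\gamma$ of its members. The double ball with centers $\emptyset$ and $\{i\}$ shows that
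\[
r\le\kappa(\cF)\le e+\gamma.
\]
By Lemma \ref{local} with $a=d$ and $b=d+1$, at least $\partial_{k,d}(e)$ sets of size at most $d$ are missing from $\cF$. Therefore
\[
\theta\ge f(e)+\theta',\qquad\text{where }\theta'=\binom{n-1}{d}-|\cG|.
\]
The members of $\cG$ avoiding $i$ have complements of size $k$ in $[n]\setminus\{i\}$. If $A$ is a $d$-subset of such a complement, then $A\cup\{i\}\notin\cG$. Hence $\theta'\ge f(\gamma)$. Moreover, Theorem \ref{KZ} and \eqref{sum} give $\theta'\ge\delta$ if $\gamma\ge M_0$. In particular, both $f(e)$ and $\theta'$ are nonnegative.

{\bf Case 1. $r\le M$.} If $\max\{e,\gamma\}\ge M_0$, then $\theta\ge\delta\ge g(r)$. Otherwise $r\le e+\gamma\le M$, and subadditivity gives $\theta\ge f(e)+f(\gamma)\ge f(e+\gamma)\ge g(r)$.

{\bf Case 2. $M<r\le2M$ and $n>36(d+1)$.} Theorem \ref{FW} gives $\gamma\le M$. The larger of $e$ and $\gamma$ exceeds $M/2>M_0$, and the smaller is at least $r-M$. So $\theta\ge f(e)+f(\gamma)\ge\delta+g(r-M)$.
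\end{proof}

\subsection{Explicit values and the second stability}

\begin{proof}[\bf Proof of Corollary \ref{explicit}]
Part (ii) follows from Lemma \ref{window}(i). For $0\le m\le k$, the $(m+1)$-th $k$-set in the colex order adds $\binom{k-m}{d-m}$ new $d$-sets to the shadow. So
\[
f(m)=\sum_{i=0}^{m-1}\binom{k-i}{d-i}-m\qquad(0\le m\le k+1).
\]
This is increasing on $[0,d]$ and nonincreasing on $[d,k+1]$, and $f(d-1)=\binom{k+1}{d}-k-1=f(k+1)$. By Lemma \ref{window}(i), $f(m)\ge f(k+1)$ for $k+1\le m\le M$. Hence $g(r)=f(r)$ for $r\le d-1$.
\end{proof}

\begin{remark}\label{recover}
\rm Theorem \ref{second} follows quickly. For $d\ge3$ and $\kappa(\cF)\ge2$, Corollary \ref{explicit}(i) gives the bound $|\cK(n,s)|-\binom kd-\binom{k-1}{d-1}+2$. If $\kappa(\cF)=1$, we may assume that $\cF\setminus\cK(n,s)=\{D\}$, and that $1\notin D$ when $s$ is odd. By Lemma \ref{complex}, the number of members of $\cK(n,s)$ at distance more than $s$ from $D$ is nondecreasing in $|D|$.

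For even $s$, the hypothesis forces $|D|\ge d+3$. This number is then at least $\binom kd+(d+2)\binom{k-2}{d-1}\ge\binom kd+\binom{k-1}{d-1}$. For odd $s$, the hypothesis forces $|D|\ge d+2$, and the number is at least $\binom kd+\binom{k-1}{d}$. Thus the second bound in Theorem \ref{second}(ii) is needed only for families of overflow $1$.
\end{remark}

\section{Proofs of Theorems \ref{structure} and \ref{overflow}}

We first show that a family spread over a sphere confines the sets close to it almost as the full sphere would. The use of biased measures for this purpose follows Dinur and Friedgut \cite{DF}, and the decomposition into spread pieces is modelled on Keller and Lifshitz \cite{KeL}. A second reversal of the down-shifts locates a center from which to start the decomposition.

\subsection{Families spread over a sphere}

Let $\mu_q$ be the law of the random subset of $[n]$ that contains each element independently with probability $q$.

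\begin{lemma}[Friedgut \cite{Fri}]\label{junta}
For every $\eta>0$ there is $T_0$ with the following property. If $\cU\subseteq2^{[n]}$ is closed under taking supersets, then there are $q\in[1/8,1/6]$, a set $J$ with $|J|\le T_0$, and a family $\cJ$ in which membership depends only on the intersection with $J$, such that $\mu_q(\cU\,\triangle\,\cJ)\le\eta$.
\end{lemma}

Indeed, $\frac{\mathrm d}{\mathrm dq}\mu_q(\cU)\le24$ for some $q$ in this interval. By Russo's formula this derivative is the total influence of $\cU$, so the biased form of Friedgut's junta theorem applies; see also \cite{DS}.

\begin{lemma}\label{spread}
For every $t\ge1$ there is $T$ with the following property. Let $a,b\ge0$, $n\ge T(a+b+1)$ and $\cA\subseteq\binom{[n]}{a}$. Suppose that every set of at most $T$ elements is disjoint from more than $\binom n{a-t}$ members of $\cA$. Then at most $\binom n{b-t}$ sets of size greater than $b$ are within distance $a+b$ of every member of $\cA$.
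\end{lemma}

\begin{proof}
Put $\alpha=8^{-t}/2$, and choose $\eta>0$ so that $\eta'=\eta+\eta/\alpha<2^{-t-3}$. Let $T$ be large in terms of $t$, $\eta$ and $T_0$. Let $\cU$ be the family of all supersets of members of $\cA$, and take $q$, $J$ and $\cJ$ from Lemma \ref{junta}.

Write $n'=n-|J|$ and $v=\min\{a,t\}$. At least $\binom{n'-v}{a-v}$ members of $\cA$ avoid $J$. By \eqref{lym} applied to complements, for each $\ell\ge a$ at least $\binom{n'-v}{\ell-v}$ members of $\cU_\ell$ avoid $J$. So, conditionally on any intersection with $J$, the $\mu_q$-probability of $\cU$ is at least
\[
q^v\Pr\big(\mathrm{Bin}(n'-v,q)\ge a-v\big)\ge\alpha.
\]
Hence $\alpha(1-\mu_q(\cJ))\le\mu_q(\cU\setminus\cJ)\le\eta$, and $\mu_q(\cU)\ge1-\eta'$.

The proportion of $\ell$-sets outside $\cU$ is nonincreasing in $\ell$, and a $\mu_q$-random set has size at most $\lceil n/6\rceil$ with probability at least $1/2$. So this proportion is at most $2\eta'$ for $\ell\ge\lceil n/6\rceil$. Put $R=\lfloor n/4\rfloor$. Then $|\cB(\emptyset,R)|\le\frac32\binom nR$, and since $n\ge T$ is large,
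\begin{equation}\label{fewmissing}
|\cB(\emptyset,R)\setminus\cU|\le3\eta'\binom nR+|\cB(\emptyset,\lceil n/6\rceil)|\le4\eta'\binom nR<2^{-t-1}\binom nR.
\end{equation}

Let $\cA'$ be the family of sets to be counted. Each member of $\cU\cap\cB(\emptyset,R)$ is within distance $R-a$ of a member of $\cA$, and hence within distance $R+b$ of every member of $\cA'$. Suppose that $|\cA'|>\binom n{b-t}$, and put $u=\min\{b,t\}+1$. Then $|\cA'|\ge\binom{n-u}{n-b-1}$. Lemma \ref{local} and \eqref{lym} give
\[
|\cB(\emptyset,R)\setminus\cU|\ge\binom{n-u}{R}\ge2^{-u}\binom nR,
\]
which contradicts \eqref{fewmissing}.
\end{proof}

\subsection{Covering by boundedly many balls}

\begin{proof}[\bf Proof of Theorem \ref{structure}]
Put $L=\binom n{d-h}$. Take $T\ge4h$ as in Lemma \ref{spread} with $t=2h$, and assume that $n\ge2Ts$. Let $\cG$ be any family with $\Delta(\cG)\le s$. Call a pair $(x,\rho)$ with $\rho\le d+h$ \textit{robust} if, for every set $J$ with $|J|\le T$, more than $L$ members $G\in\cG$ satisfy
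\[
|G+x|=\rho\quad\text{and}\quad(G+x)\cap J=\emptyset.
\]
A robust pair has $\rho>d-h$, so $0\le s-\rho\le d+h$. Lemma \ref{spread} with $a=\rho$ and $b=s-\rho$ gives
\begin{equation}\label{confine}
|\cG\setminus\cB(x,s-\rho)|\le L\qquad\text{for every robust pair }(x,\rho).
\end{equation}

If $(x,\rho)$ is not robust, as witnessed by $J$, then all but at most $L$ of the members at distance $\rho$ from $x$ are at distance $\rho-1$ from some $x+\{i\}$ with $i\in J$. We iterate this, stopping at robust pairs and at radius $d-h$. The recursion has depth at most $2h$ and branching at most $T$. Since $|\cB(x,d-h)|\le2L$, we obtain a constant $A=A(h)\ge1$ with the following property.

\begin{itemize}
\item[$(*)$] For every $x$, all but at most $AL$ members of $\cG\cap\cB(x,d+h)$ are covered by at most $A$ balls $\cB(x_i,\rho_i)$, where each $(x_i,\rho_i)$ is robust and $|x_i+x|\le2h$.
\end{itemize}

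Let $\psi(\cG)=\max_x|\cG\cap\cB(x,d)|$, and suppose that $\psi(\cG)>AL$. By $(*)$ some robust pair $(x,\rho)$ exists, and by \eqref{confine} all but at most $L$ members lie in $\cB(x,d+h)$. Applying $(*)$ at this $x$ gives at most $A$ balls covering all but at most $(A+1)L$ members of $\cG$.

Take two of these balls, possibly equal, and put $J=x_i+x_j$, so that $|J|\le4h\le T$. Since $(x_j,\rho_j)$ is robust, more than $L$ members are at distance $\rho_j+|J|$ from $x_i$. By \eqref{confine} one of them lies in $\cB(x_i,s-\rho_i)$. Hence $|x_i+x_j|+\rho_i+\rho_j\le s$, and in particular $\rho_i\le d$. So the conclusion of the theorem holds for every $\cG$ with $\psi(\cG)>AL$.

We may assume that $|\cF|>(2A^2+A+1)L$, since otherwise no balls are needed. It remains to show that $\psi(\cF)>AL$. For a family $\cG$ with $|\cG|=|\cF|$ and $\Delta(\cG)\le s$, the covering just found shows that
\begin{equation}\label{boost}
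\psi(\cG)>AL\quad\Longrightarrow\quad\psi(\cG)>2AL.
\end{equation}
Down-shift $\cF$ to a complex $\cC$. For $d<\ell\le s$ the family $\cC_\ell$ is $(2\ell-s)$-intersecting, so $|\cC_\ell|\le|\cC_{s-\ell}|$ by Lemma \ref{katona}. Thus $\psi(\cC)\ge|\cF|/2>AL$. Finally, $\psi(S_i(\cG))\le2\psi(\cG)$, because the members moved into $\cB(x,d)$ come from $\cB(x+\{i\},d)$. By \eqref{boost} and backward induction, $\psi(\cF)>AL$.
\end{proof}

\subsection{Families with diameter at most three}

Call two sets \textit{adjacent} if they are at distance one. A \textit{star} is a family whose members are all adjacent to one set, its center. A \textit{tetrahedron} is a copy of $\{\emptyset,\{1,2\},\{1,3\},\{2,3\}\}$, that is, a parity class of a $3$-dimensional subcube.

Pairwise intersecting $2$-sets either share an element or form a triangle. This has two consequences for a family $\cC$ with $\Delta(\cC)\le3$. First, each parity class of $\cC$ is a star or a tetrahedron, as one sees by translating a member to $\emptyset$. Second,
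\begin{equation}\label{radiustwo}
\text{if }\cC\subseteq\cB(c,2)\text{ for some }c,\text{ then }\kappa_3(\cC)\le1.
\end{equation}

\begin{lemma}\label{three}
Let $n\ge4$, $\Delta(\cC)\le3$ and $\kappa_3(\cC)\ge2$. After a translation, there are a $4$-set $J$ and a family $\cD$ with $\cC\subseteq\cD\subseteq2^J$ that contains exactly one of $z$ and $J\setminus z$ for each $z\subseteq J$. Moreover, for every $z\in\cD$,
\begin{itemize}
\item[\rm(a)] some member of $\cD$ is at distance exactly $3$ from $z$;
\item[\rm(b)] some double ball of radius $1$ with centers in $2^J$ misses $z$ and at most one other member of $\cD$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that $\cC$ lies in a $4$-dimensional subcube.

{\bf Case 1. One parity class is a tetrahedron.} We may assume that it consists of the even subsets of $[3]$. A member of the other class is an odd subset of $[3]$, or has the form $y\cup\{i\}$ with $y$ in the tetrahedron and $i>3$. Suppose that two different values of $i$ occur. Then all members of the second kind have the same $y$, and those of the first kind are adjacent to $y$. So $\cC\subseteq\cB(y,2)$, contrary to \eqref{radiustwo}. Hence at most one $i$ occurs.

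{\bf Case 2. Both classes are stars.} Both are nonempty by \eqref{radiustwo}. Choose their centers $c$ and $c'$ as close as possible. Their distance is odd and at most $5$, and it is not $1$ because $\kappa_3(\cC)>0$.

If $c=\emptyset$ and $c'=[5]$, then the classes consist of $1$-subsets and $4$-subsets of $[5]$, with each of the former contained in each of the latter. So one class has at most two members. That class has a center at distance $3$ from the other center, contrary to our choice.

If $c=\emptyset$ and $c'=[3]$, then the members have the form $\{i\}$ or $[3]+\{i'\}$. By \eqref{radiustwo}, some $i>3$ and some $i'>3$ occur. The diameter condition forces all these elements to be equal, as required.

Now translate $\cC$ into $2^J$. It contains no complementary pair, so it extends to a family $\cD$ as stated. Then $\Delta(\cD)\le3$ and $\kappa_3(\cD)\ge2$, so (a) follows from \eqref{radiustwo}.

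For (b), note that each parity class of $\cD$ has four members. Suppose that one class is a tetrahedron. Every subset of $J$ with the parity of this class has a neighbor in the $3$-dimensional subcube of the tetrahedron, and that neighbor is adjacent to three members of the tetrahedron. The other class therefore cannot be a star, since its center and such a neighbor would give $\kappa_3(\cD)\le1$. So both classes are tetrahedra. Given $z$, let $c$ be the set opposite to $z$ in the subcube of its class. It is adjacent to the other three members of that class, and it has a neighbor $c'$ adjacent to three members of the other class. The centers $c$ and $c'$ satisfy (b).

If both classes are stars, we may take $J=[4]$ and the centers to be $\emptyset$ and $[3]$. For $i\in[3]$, the double ball with centers $\emptyset$ and $\{i\}$ misses only $[4]$ and $[3]\setminus\{i\}$. This gives (b) for the star centered at $[3]$, and the other star is symmetric.
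\end{proof}

\subsection{The maximum overflow}

\begin{proof}[\bf Proof of Theorem \ref{overflow}]
If $\Delta(\cF)\le2d$, then $\{F,\,F\cup\{n+1\}:F\in\cF\}$ has diameter at most $2d+1$. By Lemma \ref{halves} its overflow is at least $2\kappa_{2d}(\cF)$. So the even case follows from the odd case, after enlarging $C$.

Let $s=2d+1$ and $L=\binom n{d-2}$. We take $C$ so large that
\[
|\cB(\emptyset,d-1)|+C_2L<2M\qquad\text{and}\qquad\binom{n-6}{d-2}\ge\frac L2.
\]
We may assume that $|\cF|>2M$. Apply Theorem \ref{structure} with $h=2$, and put $\cC=\bigcup_i\cB(x_i,\rho_i-d+1)$. Then $\Delta(\cC)\le3$, and all but at most $C_2L$ members of $\cF$ are within distance $d-1$ of $\cC$.

If a double ball of radius $1$ misses at most one member of $\cC$, then the double ball of radius $d$ with the same centers misses at most $|\cB(\emptyset,d-1)|+C_2L<2M$ members of $\cF$. So we may assume that $\kappa_3(\cC)\ge2$, and take $J$ and $\cD$ from Lemma \ref{three}. Some member of $\cF$ has size at most $d+3$, so all members have size at most $3d+4$.

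Put $Y=[n]\setminus J$ and $n'=n-4$. For $y\subseteq J$, define
\[
\cF[y]=\{F\cap Y:F\in\cF,\ F\cap J=y\},\qquad
b_y=\begin{cases}d-1&\text{if }y\in\cD,\\ d-2&\text{otherwise.}\end{cases}
\]
Let $e_y$ be the number of members of $\cF[y]$ of size greater than $b_y$, and let $e=\sum_ye_y$. The members counted by $e$ are not within distance $d-1$ of $\cC$, so $e\le C_2L$.

Fix $y$ with $e_y\ge e/16$. If $y\in\cD$, choose $z\in\cD$ at distance $3$ from $y$. Otherwise let $z=J\setminus y\in\cD$. In both cases, every member of $\cF[z]$ is within distance $d-1+b_y$ of every member of $\cF[y]$.

\medskip
{\bf Claim.} \textit{At least $e$ of the $(d-1)$-subsets of $Y$ are missing from $\cF[z]$.}
\medskip

Let $\cX$ be the family of subsets of $Y$ of size at most $d-1$ that are at distance more than $d-1+b_y$ from some member of $\cF[y]$. It is disjoint from $\cF[z]$. Put $u=b_y+3-d\in\{1,2\}$ and
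\[
m_0=\binom{n'-u}{n'-b_y-1}=\binom{n'-u}{d-2}\ge\frac L2,\qquad m=\min\{e_y,m_0\}\ge\frac{e_y}{2C_2}.
\]
Apply Lemma \ref{local} in $2^Y$ with $a=d-1$, $b=b_y$, $\cA=\cB(\emptyset,d-1)\setminus\cX$ and $\cA'=\cF[y]$. Together with \eqref{lym}, it gives
\[
|\cX|\ge m\,\frac{\binom{n'-u}{d-1}}{\binom{n'-u}{d-2}}\ge\frac{e}{32C_2}\cdot\frac{n'-d}{d-1}\ge2e
\]
for large $C$. Suppose that $X\in\cX$ has size less than $d-1$, and that $G\in\cF[y]$ witnesses $X\in\cX$. Then $X\cup\{i\}\in\cX$ for every $i\in Y\setminus(X\cup G)$, and there are at least $2d$ such $i$. Double counting gives $|\cX_{\ell+1}|\ge2|\cX_\ell|$ for $\ell<d-1$. Hence $|\cX_{d-1}|\ge|\cX|/2\ge e$, which proves the claim.

\medskip
Take the centers $c,c'$ given for $z$ by Lemma \ref{three}(b), and let $\cK=\cB(c,d)\cup\cB(c',d)$. Every subset of $J$ is within distance $3$ of $\{c,c'\}$, and exactly two are at distance $3$. So a member $F\in\cF\setminus\cK$ that is not counted by $e$ is of one of the following two kinds.
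\begin{itemize}
\item $|F\cap Y|=d-1$, and $F\cap J$ is $z$ or at most one other fixed member of $\cD$. By the claim there are at most $2\binom{n'}{d-1}-e$ such members.
\item $|F\cap Y|=d-2$, and $F\cap J$ is one of the two sets at distance $3$. There are at most $2\binom{n'}{d-2}$ such members.
\end{itemize}
Therefore
\[
|\cF\setminus\cK|\le e+2\binom{n-4}{d-1}-e+2\binom{n-4}{d-2}=2\binom{n-3}{d-1}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bol} B. Bollob\'as, \textit{Combinatorics}, Cambridge University Press, 1986.
\bibitem{CFW} F. Chang, P. Frankl, J. Wang, Proving the optimality of the product construction for the intersection--union problem, arXiv:2610.25049.
\bibitem{DF} I. Dinur, E. Friedgut, Intersecting families are essentially contained in juntas, Combin. Probab. Comput. 18 (2009) 107--122.
\bibitem{DS} I. Dinur, S. Safra, On the hardness of approximating minimum vertex cover, Ann. of Math. 162 (2005) 439--485.
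\bibitem{EKR} P. Erd\H{o}s, C. Ko, R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. 12 (1961) 313--320.
\bibitem{F87} P. Frankl, Erd\H{o}s--Ko--Rado theorem with conditions on the maximal degree, J. Combin. Theory Ser. A 46 (1987) 252--263.
\bibitem{F171} P. Frankl, A stability result for the Katona theorem, J. Combin. Theory Ser. B 122 (2017) 869--876.
\bibitem{F172} P. Frankl, A stability result for families with fixed diameter, Combin. Probab. Comput. 26 (2017) 506--516.
\bibitem{FWdiv} P. Frankl, J. Wang, Improved bounds on the maximum diversity of intersecting families, European J. Combin. 118 (2024) 103885.
\bibitem{FWover} P. Frankl, J. Wang, The overflow in the Katona Theorem, Comb. Theory 6(2) (2026) \#7; arXiv:2506.05704.
\bibitem{Fri} E. Friedgut, Boolean functions with low average sensitivity depend on few coordinates, Combinatorica 18 (1998) 27--35.
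\bibitem{HK} J. Han, Y. Kohayakawa, The maximum size of a non-trivial intersecting uniform family that is not a subfamily of the Hilton--Milner family, Proc. Amer. Math. Soc. 145 (2017) 73--87.
\bibitem{Har} L. H. Harper, Optimal numberings and isoperimetric problems on graphs, J. Combin. Theory 1 (1966) 385--393.
\bibitem{HM} A. J. W. Hilton, E. C. Milner, Some intersection theorems for systems of finite sets, Quart. J. Math. 18 (1967) 369--384.
\bibitem{K64} G. O. H. Katona, Intersection theorems for systems of finite sets, Acta Math. Acad. Sci. Hungar. 15 (1964) 329--337.
\bibitem{K68} G. O. H. Katona, A theorem of finite sets, in: \textit{Theory of Graphs}, Academic Press, 1968, 187--207.
\bibitem{KL} P. Keevash, E. Long, Stability for vertex isoperimetry in the cube, J. Combin. Theory Ser. B 145 (2020) 113--144.
\bibitem{KeL} N. Keller, N. Lifshitz, The junta method for hypergraphs and the Erd\H{o}s--Chv\'atal simplex conjecture, Adv. Math. 392 (2021) 107991.
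\bibitem{K66} D. J. Kleitman, On a combinatorial conjecture of Erd\H{o}s, J. Combin. Theory 1 (1966) 209--214.
\bibitem{Kru} J. B. Kruskal, The number of simplices in a complex, in: \textit{Mathematical Optimization Techniques}, University of California Press, 1963, 251--278.
\bibitem{Kup} A. Kupavskii, Diversity of uniform intersecting families, European J. Combin. 74 (2018) 39--47.
\bibitem{KZ} A. Kupavskii, D. Zakharov, Regular bipartite graphs and intersecting families, J. Combin. Theory Ser. A 155 (2018) 180--189.
\bibitem{LW} Y. Li, B. Wu, Stabilities for non-uniform $t$-intersecting families, arXiv:2401.07624.
\bibitem{WFL} Y. Wu, L. Feng, Y. Li, A result for hemi-bundled cross-intersecting families, arXiv:2411.08546.
\bibitem{WLFLY} Y. Wu, Y. Li, L. Feng, J. Liu, G. Yu, Stabilities of the Kleitman diameter theorem, arXiv:2411.08325.
\bibitem{Zhang} L. Zhang, Maximum diversity of intersecting families, arXiv:2612.08871.
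\end{thebibliography}

\end{document}
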